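\documentclass[11pt]{article}

\title{Isolated Points and the Dimensions of Hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\dimm}{\underline{\dim}_{\mathcal{M}}}
\newcommand{\Dimm}{\overline{\dim}_{\mathcal{M}}}
\newcommand{\dimi}{\underline{\dim}_{\mathcal{I}}}
\newcommand{\Dimi}{\overline{\dim}_{\mathcal{I}}}
\newcommand{\Dloc}{\overline{\dim}_{\mathrm{loc}}}
\newcommand{\Dsig}{\overline{\dim}_{\sigma}}
\newcommand{\dimp}{\mathrm{dim}_{\mathrm{P}}}
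\newcommand{\dimh}{\mathrm{dim}_{\mathrm{H}}}
\newcommand{\Dim}{\mathrm{Dim}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\lex}{\underline{e}}
\newcommand{\uex}{\overline{e}}
\newcommand{\jp}{{\widetilde{\varphi}}}
\newcommand{\jt}{{\widetilde{\theta}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\rhoH}{\rho_{\mathrm{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\maketitle

\begin{abstract}
J. Lutz, N. Lutz, and Mayordomo used a gauged point-to-set principle to bound the packing dimension of the hyperspace $\cK(E)$ of an analytic set $E$ from below by the packing dimension of $E$. They asked for a counterpart for Hausdorff dimension.

We give exact formulas for both dimensions of $\cK(E)$, with no definability assumption on $E$. Both formulas count the \emph{$\delta$-isolated points} of compact subsets of $E$. In every separable metric space, the gauged packing dimension of $\cK(E)$ is the supremum of the upper growth exponents of these counts. Under a mild entropy condition, which every subset of $\R^n$ satisfies for the canonical gauge family, the gauged Hausdorff dimension of $\cK(E)$ is the supremum of their lower growth exponents. The entropy condition cannot be omitted.

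As consequences, the packing bound and its Hausdorff counterpart hold for \emph{all} sets, while the agreement of packing and upper Minkowski dimension on hyperspaces of compact sets has no Hausdorff counterpart, even on the line. We also remove the growth restriction on the gauge from the point-to-set principle for packing dimension.
\end{abstract}

\section{Introduction}

The \emph{point-to-set principle}~\cite{LL18} reduces a lower bound on the dimension of a set to the task of finding, for each oracle, one point of the set that is hard to describe. J. Lutz, N. Lutz, and Mayordomo~\cite{LLM} carried this principle to separable metric spaces and to gauged dimensions. Their main application was to the \emph{hyperspace} $\cK(E)$, whose points are the nonempty compact subsets of $E$. This paper determines the dimensions that their theorems bound.

We begin by recalling those theorems. (Definitions appear in the later sections.) Hyperspaces are usually infinite-dimensional, so when $E$ is measured with a gauge family $\varphi$, one measures $\cK(E)$ with its \emph{jump} $\jp_s=2^{-1/\varphi_s}$. Theorems 5.2 and 5.4 of~\cite{LLM} say that
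\begin{equation}\label{eq:old1}
\dimp^\jp(\cK(E))=\Dimm^\jp(\cK(E))
\end{equation}
for compact $E$, and that
\begin{equation}\label{eq:old2}
\dimp^\jp(\cK(E))\geq\dimp^\varphi(E)
\end{equation}
for analytic $E$. Both assume a doubling condition on $\varphi$, a precision family for $\varphi$, and the growth restriction $\varphi_s(\delta)=O(1/\log\log(1/\delta))$. Analyticity is used to pass to a compact subset of nearly full dimension, by a theorem of Joyce and Preiss~\cite{JP95}. The Hausdorff case is the first open problem of~\cite{LLM}. The obstacle identified there is that one needs a compact set that is complex at all small precisions, and not just at a sequence of them.

Earlier work on the Hausdorff dimension of hyperspaces concerns the canonical family $\theta_s(\delta)=\delta^s$ and its refinements. Boardman~\cite{Boa73} and Goodey~\cite{Goo77} studied $\cK([0,1])$, and McClure~\cite{McC97} proved $\dimh^\jt(\cK(E))=\dimh(E)$ for suitably separated self-similar sets. The closest result we know is that of Kloeckner~\cite{Klo12}, which gives
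\begin{equation}\label{eq:klo}
\dimh(E)\leq\dimh^\jt(\cK(E))\leq\Dimm(E)
\end{equation}
for compact $E$.\footnote{Our accounts of~\cite{McC97,Klo12} are partly from memory, and no proof below relies on them. As we recall them, McClure also observes that a countable space can have a large hyperspace, and Kloeckner obtains his lower bound from the subsets of a greedily chosen separated sequence. Those ideas underlie Lemmas~\ref{lem:lower} and~\ref{lem:random}, and we do not claim them. Minkowski dimensions of hyperspaces are treated in~\cite{McC95,LLM}, and gauged dimensions of other infinite-dimensional spaces in~\cite{Klo12,Hel22}.} These bounds leave the value undetermined whenever the outer terms differ.

Our results rest on one geometric quantity. For a compact set $F$, let $I(F,\delta)$ count the points of $F$ that are at distance at least $\delta$ from the rest of $F$. The \emph{lower} and \emph{upper isolation dimensions} of a set $E$ are
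\[
\dimi(E)=\sup_{F\in\cK(E)}\liminf_{\delta\to0^+}\frac{\log(1+I(F,\delta))}{\log(1/\delta)},\qquad
\Dimi(E)=\sup_{F\in\cK(E)}\limsup_{\delta\to0^+}\frac{\log(1+I(F,\delta))}{\log(1/\delta)},
\]
and they have gauged versions $\dimi^\varphi$ and $\Dimi^\varphi$.

Our first main result (Theorem~\ref{thm:pack}) is that, for \emph{every} subset $E$ of a separable metric space and every weakly doubling gauge family,
\begin{equation}\label{eq:new1}
\dimp^\jp(\cK(E))=\Dimi^\varphi(E)=\sup_{F\in\cK(E)}\Dimm^\varphi(F).
\end{equation}
This gives~\eqref{eq:old1} with neither a precision family nor the growth restriction. It gives~\eqref{eq:old2} with neither analyticity nor the growth restriction.

Our second main result (Theorem~\ref{thm:haus}) is the matching formula
\begin{equation}\label{eq:new2}
\dimh^\jp(\cK(E))=\dimi^\varphi(E).
\end{equation}
The inequality $\geq$ holds for all $E$. Equality holds under an entropy condition that we call \emph{tameness}; for $\varphi=\theta$, every subset of $\R^n$ is tame. The upper bound is the main new ingredient. It describes a compact set by its holes, in the manner of a Whitney decomposition~\cite{Whi34}, and then turns those holes into isolated points of a larger compact set.

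From the lower bound we deduce (Corollary~\ref{cor:all}) that
\begin{equation}\label{eq:new3}
\dimh^\jp(\cK(E))\geq\dimh^\varphi(E)
\end{equation}
for all sets $E$ and all gauge families allowed in~\eqref{eq:old2}. This is the requested counterpart of~\eqref{eq:old2}. It applies even to Bernstein sets, whose compact subsets are all countable, so it cannot be obtained by applying~\eqref{eq:klo} to a compact subset.

Our third main result (Theorem~\ref{thm:line}) shows that the Hausdorff counterpart of~\eqref{eq:old1} is false. There is a compact set $Z\subseteq[0,1]$ such that every nonempty relatively open subset of $Z$ has Minkowski dimension 1, and yet $\dimh^\jt(\cK(Z))=0$. Moreover, for compact subsets of the line,
\[
0\leq\dimh(E)\leq\dimh^\jt(\cK(E))\leq\dimm(E)\leq1
\]
are the only constraints on these three numbers. Two further examples show that the hypotheses of~\eqref{eq:new2} and~\eqref{eq:new3} cannot simply be dropped.

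\section{Gauged Classical Dimensions}\label{sec:classical}

Throughout, $X=(X,\rho)$ is a separable metric space and $B_\delta(x)$ is an open ball. Logarithms have base 2, $\inf\emptyset=\infty$, and $\sup\emptyset=0$. A set is \emph{$\delta$-separated} if distinct points in it are at distance at least $\delta$. Asymptotic notation in $\delta$ refers to $\delta\to0^+$. Proofs that are not given in the text are in the appendix.

\begin{defn}[gauge families]
A \emph{gauge function} is a continuous nondecreasing map $[0,\infty)\to[0,\infty)$ whose only zero is 0. A \emph{gauge family} $\varphi=(\varphi_s)_{s>0}$ consists of gauge functions with $\varphi_t(\delta)=o(\varphi_s(\delta))$ for $s<t$. Its \emph{jump} is given by $\jp_s(\delta)=2^{-1/\varphi_s(\delta)}$ and $\jp_s(0)=0$.
\end{defn}

We omit the superscript on a dimension when the family is $\theta_s(\delta)=\delta^s$. For integers $m\geq1$, put
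\[
\delta_s(m)=\max\{\delta\in[0,1]\mid\varphi_s(\delta)\leq1/m\}.
\]
These numbers are positive, nonincreasing in $m$, and tend to 0. For large $m$ we have $\varphi_s(\delta_s(m))=1/m$. For $\delta\leq1$, we have $\delta\leq\delta_s(m)$ if and only if $m\varphi_s(\delta)\leq1$.

\begin{defn}[weak doubling and regularity]
A gauge family is \emph{weakly doubling} if $\varphi_t(2\delta)=O(\varphi_s(\delta))$ for all $s<t$. It is \emph{regular} if, in addition, $\sum_m\varphi_t(\delta_s(m))<\infty$ for all $s<t$.
\end{defn}

The family $\theta$ is regular. A \emph{precision family}~\cite{LLM} consists of sequences $\alpha_s:\N\to\Q^+$ tending to 0 such that $\varphi_s(\alpha_s(r))=O(\varphi_s(\alpha_s(r+1)))$ and $\sum_r\varphi_t(\alpha_s(r))/\varphi_s(\alpha_s(r))<\infty$ for $s<t$. By part 3 below, all the families allowed in~\eqref{eq:old1} and~\eqref{eq:old2} are regular.

\begin{observation}\label{obs:gauge}
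Let $\varphi$ be weakly doubling, $c>0$, and $s<t$.
\begin{enumerate}
\item $\varphi_t(c\delta)=o(\varphi_s(\delta))$.
\item If $\varphi$ is regular, then $\sum_m\varphi_t(c\delta_s(m))<\infty$.
\item If $\varphi$ has a precision family, then $\varphi$ is regular.
\item $\jp$ is a regular gauge family.
\end{enumerate}
\end{observation}

\begin{defn}[growth exponents]
For a function $g$ of small $\delta>0$ with values in $[0,\infty]$, let
\[
\lex^\varphi(g)=\inf\Big\{s\;\Big|\;\liminf_{\delta\to0^+}g(\delta)\varphi_s(\delta)=0\Big\},\qquad
\uex^\varphi(g)=\inf\Big\{s\;\Big|\;\limsup_{\delta\to0^+}g(\delta)\varphi_s(\delta)=0\Big\}.
\]
\end{defn}

\begin{observation}\label{obs:exp}
The following hold for $\lex$, and also for $\uex$ with $\limsup$ in place of $\liminf$.
\begin{enumerate}
\item $\liminf g(\delta)\varphi_s(\delta)$ is $0$ for $s>\lex^\varphi(g)$ and is $\infty$ for $s<\lex^\varphi(g)$.
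\item $\lex^\varphi$ is monotone in $g$, and $\lex^\varphi(ag+b)=\lex^\varphi(g)$ for $a>0$ and $b\geq0$. If $\varphi$ is weakly doubling, then $g(\delta)$ and $g(c\delta)$ have the same exponent for each $c>0$.
\item $\lex^\jp(2^g)=\lex^\varphi(g)$.
\end{enumerate}
\end{observation}

\begin{defn}[gauged Hausdorff and packing dimensions]
Let $\psi$ be a gauge function and $E\subseteq X$. Let $H^\psi(E)$ be the limit, as $\delta\to0^+$, of the infimum of $\sum_i\psi(\diam(U_i))$ over countable covers of $E$ by sets $U_i$ of diameter at most $\delta$.

Let $P^\psi_\delta(E)$ be the supremum of $\sum_i\psi(2r_i)$ over countable families of disjoint balls $B_{r_i}(x_i)$ with $x_i\in E$ and $0<2r_i\leq\delta$.\footnote{As in the proofs of~\cite{LLM}, a packing ball of radius $r$ is treated as having diameter $2r$.} Put $P_0^\psi=\lim_{\delta\to0^+}P^\psi_\delta$, and let $P^\psi(E)$ be the infimum of $\sum_iP_0^\psi(E_i)$ over countable covers $\{E_i\}$ of $E$. Then
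\[
\dimh^\varphi(E)=\inf\{s\mid H^{\varphi_s}(E)=0\},\qquad\dimp^\varphi(E)=\inf\{s\mid P^{\varphi_s}(E)=0\}.
\]
\end{defn}

\begin{defn}[gauged Minkowski dimensions]
Let $N(E,\delta)$ be the least number of open balls of radius $\delta$ in $X$ that cover $E$, or $\infty$ if no finite number suffices. The \emph{lower} and \emph{upper Minkowski dimensions} are $\dimm^\varphi(E)=\lex^\varphi(N(E,\cdot))$ and $\Dimm^\varphi(E)=\uex^\varphi(N(E,\cdot))$. The \emph{local} and \emph{modified} upper Minkowski dimensions are
\[
\Dloc^\varphi(E)=\sup_{x\in E}\,\inf_{r>0}\,\Dimm^\varphi(E\cap B_r(x)),\qquad
\Dsig^\varphi(E)=\inf\Big\{\sup_{i\in\N}\Dimm^\varphi(E_i)\;\Big|\;E\subseteq\bigcup_{i\in\N}E_i\Big\}.
\]
\end{defn}

We need the following form of a theorem of Tricot~\cite{Tri82}; compare~\cite[Lemma 2.3]{LLM}.

\begin{lemma}\label{lem:tricot}
For every gauge family $\varphi$ and every $E\subseteq X$, $\Dsig^\varphi(E)\leq\dimp^\varphi(E)$. The two are equal if $\varphi$ is regular.
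\end{lemma}

\section{Gauged Algorithmic Dimensions}

The definitions in this section are those of~\cite{LLM}. Fix $f:\{0,1\}^*\to X$ with dense range $D$. For an oracle $A\subseteq\N$ and $q\in D$, let $\C^A(q)$ be the least plain Kolmogorov complexity, relative to $A$, of a string $w$ with $f(w)=q$. For $x\in X$, put
\[
\C^A_\delta(x)=\min\{\C^A(q)\mid q\in D\cap B_\delta(x)\}.
\]
The \emph{algorithmic dimension} $\dim^{\varphi,A}(x)$ and the \emph{strong algorithmic dimension} $\Dim^{\varphi,A}(x)$ are the exponents $\lex^\varphi$ and $\uex^\varphi$ of the function $\delta\mapsto2^{\C^A_\delta(x)}$. Observation~\ref{obs:exp}(3) gives the identities of~\cite[Theorem 3.7]{LLM}:
\begin{equation}\label{eq:jumpdim}
\dim^{\jp,A}(x)=\lex^\varphi\big(\delta\mapsto\C^A_\delta(x)\big),\qquad
\Dim^{\jp,A}(x)=\uex^\varphi\big(\delta\mapsto\C^A_\delta(x)\big).
\end{equation}

Only two properties of Kolmogorov complexity are used below.

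\begin{observation}\label{obs:code}
\begin{enumerate}
\item For each oracle $A$ and real $k\geq0$, fewer than $2^{k+1}$ points $q\in D$ have $\C^A(q)\leq k$.
\item Given countably many lists $(q_{i,n})_{n\geq1}$ of points of $D$, there are an oracle $A$ and constants $c_i$ such that $\C^A(q_{i,n})\leq\log n+c_i$ for all $i$ and $n$.
\end{enumerate}
\end{observation}
\begin{proof}
For 1, count programs. For 2, store names of all the $q_{i,n}$ in $A$, and describe $q_{i,n}$ by a self-delimiting code for $i$ followed by the binary expansion of $n$.
\end{proof}

\section{The Point-to-Set Principle without a Growth Restriction}\label{sec:p2s}

For Hausdorff dimension we use the inequality in~\cite[Theorem 4.1]{LLM}. The appendix contains a short proof.

\begin{theorem}[\cite{LLM}]\label{thm:p2sh}
For every gauge family $\varphi$ and every $E\subseteq X$, there is an oracle $A$ such that $\dim^{\varphi,A}(x)\leq\dimh^\varphi(E)$ for all $x\in E$.
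\end{theorem}

The corresponding inequality for packing dimension in~\cite[Theorem 4.2]{LLM} assumes weak doubling and the $\log\log$ restriction. Neither is needed. We follow the route of~\cite{LLM} through modified Minkowski dimension, which Miyabe~\cite{Miy26} also uses in $\R^n$. The difference is that we put the covers for all precisions into one list, so that a program need not specify its precision.

\begin{theorem}[point-to-set principle for packing dimension]\label{thm:p2sp}
For every gauge family $\varphi$ and every $E\subseteq X$,
\[
\min_{A\subseteq\N}\,\sup_{x\in E}\,\Dim^{\varphi,A}(x)=\Dsig^\varphi(E)\leq\dimp^\varphi(E),
\]
with equality throughout if $\varphi$ is regular.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:tricot}, only the first equality needs proof. For each rational $s>\Dsig^\varphi(E)$, cover $E$ by countably many sets $G$ with $\Dimm^\varphi(G)<s$. Fix such $s$ and $G$, and put $\eta_k=\delta_s(2^k)$. For all $k$ from some $k_0$ on, we have $\varphi_s(\eta_k)=2^{-k}$, hence $\eta_{k+1}<\eta_k$, and $N(G,\eta_{k+1})\leq2^{k+1}$. Moving centers slightly, we can cover $G$ by at most $2^{k+1}$ balls of radius $\eta_k$ centered in $D$.

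List these centers for $k=k_0,k_0+1,\ldots$ in turn. Those belonging to $k$ occur among the first $2^{k+2}$ entries. Apply Observation~\ref{obs:code}(2) to the lists for all $s$ and $G$, obtaining $A$. For $x\in G$, $k>k_0$, and $\eta_k\leq\delta<\eta_{k-1}$,
\[
2^{\C^A_\delta(x)}\varphi_s(\delta)\leq O(2^{k+2})\cdot2^{1-k}=O(1).
\]
Thus $\Dim^{\varphi,A}(x)\leq s$, and so $\sup_{x\in E}\Dim^{\varphi,A}(x)\leq\Dsig^\varphi(E)$.

Conversely, let $A$ be any oracle and let $s>\sup_{x\in E}\Dim^{\varphi,A}(x)$. The sets
\[
E_i=\{x\in E\mid 2^{\C^A_\delta(x)}\varphi_s(\delta)\leq1\text{ for all }\delta<1/i\},\qquad i\geq1,
\]
cover $E$. By Observation~\ref{obs:code}(1), $N(E_i,\delta)\leq2/\varphi_s(\delta)$ for $\delta<1/i$. Hence $\Dsig^\varphi(E)\leq s$.
\end{proof}

\section{Gauged Isolation Dimensions}\label{sec:iso}

For $E\subseteq X$, let $\cK(E)$ be the set of nonempty compact subsets of $E$. A point $x$ of a compact set $F$ is \emph{$\delta$-isolated} if $F\cap B_\delta(x)=\{x\}$. The number $I(F,\delta)$ of such points is nonincreasing in $\delta$, and
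\begin{equation}\label{eq:IN}
I(F,\delta)\leq N(F,\delta/2)<\infty.
\end{equation}

\begin{defn}[gauged isolation dimensions]
The \emph{lower} and \emph{upper $\varphi$-gauged isolation dimensions} of $E\subseteq X$ are
\[
\dimi^\varphi(E)=\sup_{F\in\cK(E)}\lex^\varphi(I(F,\cdot)),\qquad
\Dimi^\varphi(E)=\sup_{F\in\cK(E)}\uex^\varphi(I(F,\cdot)).
\]
\end{defn}

The next observation lets us work locally. It holds because every open cover of $E$ has a countable subcover.

\begin{observation}\label{obs:exhaust}
If a family $\mathcal U$ of open sets covers $E$, then there are sets $G_1\subseteq G_2\subseteq\cdots$, each the intersection of $E$ with a finite union of members of $\mathcal U$, such that $E=\bigcup_nG_n$ and $\cK(E)=\bigcup_n\cK(G_n)$.
\end{observation}

The upper isolation dimension turns out to be a familiar quantity.

\begin{lemma}\label{lem:upper}
If $\varphi$ is weakly doubling, then for every $E\subseteq X$,
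\[
\Dimi^\varphi(E)=\sup_{F\in\cK(E)}\Dimm^\varphi(F)=\Dloc^\varphi(E)\geq\Dsig^\varphi(E).
\]
\end{lemma}

The lower isolation dimension dominates Hausdorff dimension. To see this for arbitrary sets, we use no measure supported on $E$. We use only that a set of positive Hausdorff measure cannot be covered by balls whose gauged sizes have a small sum. (Covers with prescribed sequences of diameters are studied in depth in~\cite{ZN26}.)

\begin{lemma}\label{lem:lower}
If $\varphi$ is regular, then $\dimi^\varphi(E)\geq\dimh^\varphi(E)$ for every $E\subseteq X$.
\end{lemma}

\section{Hyperspace Dimension Theorems}\label{sec:hyper}

We give $\cK(X)$ the Hausdorff metric
\[
\rhoH(L,L')=\max\Big\{\sup_{x\in L}\rho(x,L'),\ \sup_{y\in L'}\rho(y,L)\Big\}.
\]
The nonempty finite subsets of $D$ form a countable dense subset of $\cK(X)$. After fixing an enumeration of them, we may apply the preceding sections to $\cK(X)$.

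Two lemmas connect isolated points with hyperspaces. The first supplies a compact set that is complex at all small precisions simultaneously.

\begin{lemma}\label{lem:random}
For every $F\in\cK(X)$ and every oracle $A$, there is an $L\in\cK(F)$ such that
\[
I(F,\delta)\leq2\,\C^A_{\delta/2}(L)+O(1).
\]
\end{lemma}
\begin{proof}
If $F$ has finitely many isolated points, take $L=F$. Otherwise, by~\eqref{eq:IN}, we can list its isolated points as $x_1,x_2,\ldots$ so that $r_n=\rho(x_n,F\setminus\{x_n\})$ is nonincreasing. For an infinite binary sequence $R$, put
\[
L_R=F\setminus\{x_n\mid R_n=0\}.
\]
This set is closed in $F$. It is nonempty because the infinite compact set $F$ has a non-isolated point.

If $R_n\neq R'_n$ for some $n\leq m$, then $\rhoH(L_R,L_{R'})\geq r_n\geq r_m$. So all $R$ for which $L_R$ lies in a given open ball of radius $r_m/2$ share their first $m$ bits. By Observation~\ref{obs:code}(1), the set of $R$ with $\C^A_{r_m/2}(L_R)\leq m/2$ is contained in a set of fair-coin measure at most $2^{m/2+1}2^{-m}$. By the Borel--Cantelli lemma, some $L=L_R$ satisfies $\C^A_{r_m/2}(L)>m/2$ for all large $m$.

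For small $\delta$, the number $m=I(F,\delta)$ is large and $\delta\leq r_m$. Hence $\C^A_{\delta/2}(L)\geq\C^A_{r_m/2}(L)>m/2$.
\end{proof}

The second lemma is a converse. Every compact set $L$ can be enlarged to a compact set $F_L$, the same at all precisions, in such a way that $L$ has a short description wherever $F_L$ has few isolated points.

\begin{lemma}[hole lemma]\label{lem:hole}
Let $G\subseteq X$ be totally bounded. One can assign to each $L\in\cK(G)$ a set $F_L\in\cK(G)$ so that, for all $\delta>0$ and $m\in\N$,
\[
N\big(\{L\in\cK(G)\mid I(F_L,\delta)\leq m\},\,13\delta\big)\leq(N(G,\delta)+1)^{2m}.
\]
\end{lemma}
\begin{proof}
Fix $L\in\cK(G)$ and write $d(y)=\rho(y,L)$. Let $H\subseteq G\setminus L$ be maximal subject to
\[
\rho(q,q')\geq\tfrac13\max\{d(q),d(q')\}\quad\text{for all distinct }q,q'\in H,
\]
and put $F_L=L\cup H$. For each $\varepsilon>0$, the set $\{q\in H\mid d(q)\geq\varepsilon\}$ is $\varepsilon/3$-separated, hence finite. So every sequence in $F_L$ either has a constant subsequence or approaches $L$, and $F_L$ is compact. Each $q\in H$ is $d(q)/3$-isolated in $F_L$.

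For each $y\in G\setminus L$, maximality gives a $q\in H$ with $3\rho(y,q)<\max\{d(y),d(q)\}$. (If $y\in H$, take $q=y$.) Since $d(y)\leq d(q)+\rho(y,q)$, this $q$ satisfies
\begin{equation}\label{eq:whitney}
\rho(y,q)<\tfrac12d(q)\quad\text{and}\quad d(q)>\tfrac23d(y).
\end{equation}

Now fix $\delta$. Let $P$ be the set of centers of a cover of $G$ by $N(G,\delta)$ balls of radius $\delta$, chosen independently of $L$. By minimality, each of these balls meets $G$. Put $H_\delta=\{q\in H\mid d(q)\geq8\delta\}$, so that $|H_\delta|\leq I(F_L,\delta)$. For each $q\in H_\delta$ choose $p_q\in P\cap B_\delta(q)$, and define
\[
W_q=P\cap B_{d(q)/2+2\delta}(p_q),\qquad T=P\setminus\bigcup_{q\in H_\delta}W_q.
\]
We claim that $\rhoH(L,T)<13\delta$.

If $p\in W_q$, then $d(p)>d(q)-\delta-(d(q)/2+2\delta)\geq\delta$. So $T$ contains every point of $P$ at distance less than $\delta$ from $L$. In particular, each point of $L$ is at distance less than $\delta$ from $T$.

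On the other hand, suppose that $p\in P$ and $d(p)\geq13\delta$. Choose $y\in G\cap B_\delta(p)$. Then $d(y)>12\delta$, so the point $q$ in~\eqref{eq:whitney} belongs to $H_\delta$, and $\rho(p,p_q)<\delta+d(q)/2+\delta$. Thus $p\notin T$. This proves the claim.

For each $p\in P$, the sets $P\cap B_r(p)$ with $r>0$ form a chain of nonempty subsets of $P$. So at most $|P|^2$ sets can occur as a $W_q$. When $I(F_L,\delta)\leq m$, the set $T$ arises by deleting at most $m$ of them from $P$. This leaves at most $(|P|^2+1)^m\leq(|P|+1)^{2m}$ possibilities for $T$.
\end{proof}

We can now prove the two formulas.

\begin{theorem}[hyperspace packing dimension formula]\label{thm:pack}
For every separable metric space $X$, every weakly doubling gauge family $\varphi$, and every $E\subseteq X$,
\[
\dimp^\jp(\cK(E))=\Dimi^\varphi(E)=\sup_{F\in\cK(E)}\Dimm^\varphi(F)=\Dloc^\varphi(E).
\]
If $E$ is compact, this number also equals $\Dimm^\jp(\cK(E))$.
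\end{theorem}
\begin{proof}
The last three terms of the display agree by Lemma~\ref{lem:upper}. Theorem~\ref{thm:p2sp} gives an oracle $A$ with $\Dim^{\jp,A}(L)\leq\dimp^\jp(\cK(E))$ for all $L\in\cK(E)$. Given $F\in\cK(E)$, take $L$ from Lemma~\ref{lem:random}. By~\eqref{eq:jumpdim} and Observation~\ref{obs:exp}(2), $\uex^\varphi(I(F,\cdot))\leq\Dim^{\jp,A}(L)$. Hence $\Dimi^\varphi(E)\leq\dimp^\jp(\cK(E))$.

For the converse we use the counting bound of~\cite{McC95,LLM}. If finitely many balls of radius $\delta$ cover a set $G$, then each $L\in\cK(G)$ is at distance less than $\delta$ from the set of centers of those balls that meet $L$. So $N(\cK(G),\delta)\leq2^{N(G,\delta)}$, and Observation~\ref{obs:exp}(3) gives
\begin{equation}\label{eq:count}
\Dimm^\jp(\cK(G))\leq\Dimm^\varphi(G).
\end{equation}
Let $s>\Dloc^\varphi(E)$. Apply Observation~\ref{obs:exhaust} to the open sets $U$ with $\Dimm^\varphi(E\cap U)<s$. The resulting sets satisfy $\Dimm^\varphi(G_n)\leq s$, so $\Dsig^\jp(\cK(E))\leq s$ by~\eqref{eq:count}. Since $\jp$ is regular, Lemma~\ref{lem:tricot} yields $\dimp^\jp(\cK(E))\leq s$.

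If $E$ is compact, then Lemma~\ref{lem:tricot}, inequality~\eqref{eq:count}, and the formula just proved give
\[
\dimp^\jp(\cK(E))\leq\Dimm^\jp(\cK(E))\leq\Dimm^\varphi(E)=\dimp^\jp(\cK(E)).\qedhere
\]
\end{proof}

\begin{defn}[tameness]
A set $E\subseteq X$ is \emph{$\varphi$-tame} if, for all $s<t$, each point of $E$ has an open neighborhood $U$ such that
\begin{equation}\label{eq:tame}
\varphi_t(\delta)\log(N(E\cap U,\delta)+1)=O(\varphi_s(\delta)).
\end{equation}
\end{defn}

For $\varphi=\theta$, this asks only that the \emph{logarithms} of the local covering numbers grow more slowly than every power of $1/\delta$. Every set of locally finite upper Minkowski dimension is therefore $\theta$-tame. This includes all subsets of $\R^n$ and of sequence spaces over finite alphabets with their usual metrics.

\begin{theorem}[hyperspace Hausdorff dimension formula]\label{thm:haus}
Let $X$ be a separable metric space, $\varphi$ a weakly doubling gauge family, and $E\subseteq X$ any set.
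\begin{enumerate}
\item $\dimh^\jp(\cK(E))\geq\dimi^\varphi(E)$.
\item If $E$ is $\varphi$-tame, then $\dimh^\jp(\cK(E))=\dimi^\varphi(E)$.
\item Whether or not $E$ is tame, $\dimi(E)\leq\dimh^\jt(\cK(E))\leq\dimi(E)+\Dloc^\jt(E)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:p2sh} gives an oracle $A$ with $\dim^{\jp,A}(L)\leq\dimh^\jp(\cK(E))$ for all $L\in\cK(E)$. For each $F\in\cK(E)$, the set $L$ of Lemma~\ref{lem:random} satisfies $\dim^{\jp,A}(L)\geq\lex^\varphi(I(F,\cdot))$, by~\eqref{eq:jumpdim} and Observation~\ref{obs:exp}(2). This proves 1.

For the upper bounds, suppose that $\dimi^\varphi(E)<s<t$ and that each point of $E$ has an open neighborhood satisfying~\eqref{eq:tame} for this pair $s,t$. We show that
\begin{equation}\label{eq:goal}
\dimh^\jp(\cK(E))\leq t.
\end{equation}
Condition~\eqref{eq:tame} is preserved by finite unions. By Observation~\ref{obs:exhaust}, it therefore suffices to prove $H^{\jp_u}(\cK(G))=0$ for each $u>t$ and each $G\subseteq E$ such that, for some constant $c>0$ and all small $\delta$,
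\begin{equation}\label{eq:tameG}
2\varphi_t(\delta)\log(N(G,\delta)+1)\leq c\,\varphi_s(\delta).
\end{equation}
Such a set $G$ is totally bounded. Take the sets $F_L$ from Lemma~\ref{lem:hole}, write $\eta_m=\delta_s(m)$, and put
\[
\mathcal L_m=\{L\in\cK(G)\mid I(F_L,\eta_m)\leq m\}.
\]

Each $L\in\cK(G)$ lies in infinitely many $\mathcal L_m$. Indeed, $F_L\in\cK(E)$ and $s>\dimi^\varphi(E)$, so there are arbitrarily small $\delta$ with $I(F_L,\delta)\leq1/\varphi_s(\delta)$. For such a $\delta$, let $m=\lfloor1/\varphi_s(\delta)\rfloor$. Then $\delta\leq\eta_m$, so $I(F_L,\eta_m)\leq I(F_L,\delta)\leq m$.

Let $m$ be large. By Lemma~\ref{lem:hole}, \eqref{eq:tameG}, and $m\varphi_s(\eta_m)\leq1$, the family $\mathcal L_m$ is covered by at most $2^{c/\varphi_t(\eta_m)}$ sets of diameter at most $26\eta_m$. Observation~\ref{obs:gauge}(1) gives $\varphi_u(26\eta_m)\leq\varphi_t(\eta_m)/(c+1)$. The $\jp_u$-sum of this cover is thus at most
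\[
2^{c/\varphi_t(\eta_m)}\,2^{-(c+1)/\varphi_t(\eta_m)}=2^{-1/\varphi_t(\eta_m)}\leq2^{-1/\varphi_s(\eta_m)}\leq2^{-m}.
\]
For every large $M$, the covers with $m\geq M$ together cover $\cK(G)$ and have total sum at most $2^{1-M}$. So $H^{\jp_u}(\cK(G))=0$, which proves~\eqref{eq:goal}.

Part 2 follows by letting $s$ and $t$ decrease to $\dimi^\varphi(E)$. For part 3, let $s>\dimi(E)$ and $a>\Dloc^\jt(E)$. Each point of $E$ has an open neighborhood $U$ with $N(E\cap U,\delta)\leq2^{\delta^{-a}}$ for small $\delta$. So~\eqref{eq:tame} holds for $\theta$ with $t=s+a$, and~\eqref{eq:goal} applies.
\end{proof}

\begin{corollary}[hyperspace dimension theorem for arbitrary sets]\label{cor:all}
For every separable metric space $X$, every regular gauge family $\varphi$, and every $E\subseteq X$,
\[
\dimh^\jp(\cK(E))\geq\dimh^\varphi(E)\quad\text{and}\quad\dimp^\jp(\cK(E))\geq\dimp^\varphi(E).
\]
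\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:haus}(1) with Lemma~\ref{lem:lower}, and Theorem~\ref{thm:pack} with Lemmas~\ref{lem:upper} and~\ref{lem:tricot}.
\end{proof}

For compact $E\subseteq\R^n$, Theorem~\ref{thm:haus}, Lemma~\ref{lem:lower}, and~\eqref{eq:IN} give
\[
\dimh(E)\leq\dimh^\jt(\cK(E))=\dimi(E)\leq\dimm(E).
\]
In light of~\eqref{eq:old1}, one might expect the last inequality to be an equality, at least when $E$ is equally large near each of its points. Our third main result shows that it can fail as badly as possible.

\begin{theorem}\label{thm:line}
\begin{enumerate}
\item For each $c\in(0,1]$ there is a nonempty compact set $Z\subseteq[0,1]$ such that $\dimh^\jt(\cK(Z))=0$, while every nonempty relatively open subset of $Z$ has lower and upper Minkowski dimension $c$.
\item Whenever $0\leq a\leq b\leq c\leq1$, there is a compact set $E\subseteq\R$ with
\[
\dimh(E)=a,\qquad\dimh^\jt(\cK(E))=b,\qquad\dimm(E)=\Dimm(E)=c.
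\]
\end{enumerate}
\end{theorem}

The hyperspace Minkowski dimension theorem~\cite[Theorem 5.1]{LLM} gives $\dimm^\jt(\cK(Z))=\dimm(Z)=c$. So Hausdorff and lower Minkowski dimension disagree on $\cK(Z)$.

Our last two results concern the hypotheses. The first shows that tameness cannot be removed from Theorem~\ref{thm:haus}(2), and that the upper bound in Theorem~\ref{thm:haus}(3) is attained.

\begin{theorem}\label{thm:wild}
For each $d\in(0,\infty)$ there is a countable compact ultrametric space $E$ with $\dimi(E)=0$ and $\dimh^\jt(\cK(E))=\Dloc^\jt(E)=d$.
\end{theorem}

The second, in the spirit of the fine estimates of~\cite{Boa73,Goo77}, shows that weak doubling alone does not suffice for the Hausdorff inequality in Corollary~\ref{cor:all}.

\begin{observation}\label{obs:irregular}
Let $\varphi$ be a gauge family such that, for each $s$, $\varphi_s(\delta)=\delta(\log\log(1/\delta))^{1-s}$ for small $\delta$. Then $\varphi$ is weakly doubling and $\dimh^\varphi([0,1])=1$, but $\dimh^\jp(\cK([0,1]))=0$.
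\end{observation}

\section{Conclusion}

For tame sets, the Hausdorff and packing dimensions of a hyperspace are the lower and upper versions of a single count, and neither requires any definability of the underlying set.

Two questions remain. First, we have no exact formula for the Hausdorff dimension of $\cK(E)$ when $E$ is not tame. Theorem~\ref{thm:wild} shows that such a formula must account for the information in the position of a hole, as well as for the number of holes. Second, $\dimi$ now appears as a dimension in its own right, lying between Hausdorff and lower Minkowski dimension for compact sets. It would be interesting to know how it behaves under products and projections.

\appendix

\section{Proofs from Section~\ref{sec:classical}}

\begin{proof}[Proof of Observation~\ref{obs:gauge}]
For 1, apply weak doubling along finitely many parameters strictly between $s$ and $t$. For 2, take $u\in(s,t)$ and note that $\varphi_t(c\delta)\leq\varphi_u(\delta)$ for small $\delta$.

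For 3, put $a_r=\varphi_s(\alpha_s(r))$. Then $a_r\to0$, and $a_r\leq Ca_{r+1}$ for some constant $C$. Assign to each large $m$ the last $r$ with $a_r>1/m$. For this $r$ we have $\delta_s(m)<\alpha_s(r)$ and $m\leq1/a_{r+1}\leq C/a_r$. So each $r$ is assigned to at most $C/a_r$ values of $m$. A tail of $\sum_m\varphi_t(\delta_s(m))$ is therefore at most $C\sum_r\varphi_t(\alpha_s(r))/a_r<\infty$.

For 4, part 1 gives $\varphi_t(2\delta)\leq\varphi_s(\delta)/2$ for small $\delta$, and hence $\jp_t(\delta)\leq\jp_t(2\delta)\leq\jp_s(\delta)^2$. Thus $\jp$ is a weakly doubling gauge family, and the terms of the series that defines its regularity are eventually at most $1/m^2$.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:exp}]
Parts 1 and 2 follow from $\varphi_s(\delta)\to0$, from $\varphi_t=o(\varphi_s)$ for $s<t$, and from Observation~\ref{obs:gauge}(1). For 3, write $2^g\jp_s=2^{(g\varphi_s-1)/\varphi_s}$. If $g\varphi_s\to0$ along a sequence $\delta\to0^+$, then $2^g\jp_s\to0$ along it. If $2^g\jp_s\to0$ along a sequence, then eventually $g\varphi_s<1$ along it, so $g\varphi_t\to0$ along it for every $t>s$.
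\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tricot}]
If $P^{\varphi_s}(E)=0$, then $E$ is covered by countably many sets $G$ with $P_0^{\varphi_s}(G)<\infty$. The balls of radius $\delta$ around a maximal $\delta$-separated subset of $G$ cover $G$, and those of radius $\delta/2$ are disjoint. So $N(G,\delta)\varphi_s(\delta)\leq P_\delta^{\varphi_s}(G)=O(1)$, whence $\Dimm^\varphi(G)\leq s$. This proves the inequality.

Now let $\varphi$ be regular. It suffices to show that $P_0^{\varphi_t}(G)=0$ whenever $\Dimm^\varphi(G)<s<t$. Let $\delta\leq1$ be so small that $N(G,r)\varphi_s(r)\leq1$ for all $r\leq\delta$. Consider finitely many disjoint balls centered in $G$, with radii $\delta/2\geq r_1\geq r_2\geq\cdots$. The first $m$ centers are $r_m$-separated, so $m\leq N(G,r_m/2)$, and hence $r_m/2\leq\delta_s(m)$. Therefore
\[
P_\delta^{\varphi_t}(G)\leq\sum_m\varphi_t(\min\{\delta,4\delta_s(m)\}).
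\]
The right side tends to 0 with $\delta$, by Observation~\ref{obs:gauge}(2) and dominated convergence.
\end{proof}

\section{Proofs from Section~\ref{sec:p2s}}

\begin{proof}[Proof of Theorem~\ref{thm:p2sh}]
Let $s>\dimh^\varphi(E)$ be rational, so that $H^{\varphi_s}(E)=0$. A nonempty set of diameter $r$ lies in a ball centered in $D$ of any prescribed radius greater than $r$. By continuity of $\varphi_s$, for each $j\geq1$ we can thus cover $E$ by balls centered in $D$ whose radii $r$ are less than $1/j$ and satisfy $\sum\varphi_s(r)<2^{-j}$.

List the balls of all these covers as $B_{r_n}(q_n)$, with $r_n$ nonincreasing. Then $n\varphi_s(r_n)\leq1$. Apply Observation~\ref{obs:code}(2) to the lists $(q_n)$ for all $s$, obtaining $A$. Each $x\in E$ lies in balls $B_{r_n}(q_n)$ of arbitrarily small radius, and for these $2^{\C^A_{r_n}(x)}\varphi_s(r_n)=O(n\varphi_s(r_n))=O(1)$. Hence $\dim^{\varphi,A}(x)\leq s$.
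\end{proof}

\section{Proofs from Section~\ref{sec:iso}}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
By~\eqref{eq:IN} and Observation~\ref{obs:exp}(2), $\Dimi^\varphi(E)\leq\sup_{F\in\cK(E)}\Dimm^\varphi(F)$. If $s>\Dloc^\varphi(E)$, then Observation~\ref{obs:exhaust} gives sets $G_n$ with $\Dimm^\varphi(G_n)\leq s$ that cover $E$, such that each compact subset of $E$ lies in one of them. So $\sup_F\Dimm^\varphi(F)$ and $\Dsig^\varphi(E)$ are both at most $\Dloc^\varphi(E)$.

It remains to show that $\Dimi^\varphi(E)\geq s$ whenever $0<s<\Dloc^\varphi(E)$. Choose $x\in E$ with $\Dimm^\varphi(E\cap B_r(x))>s$ for all $r>0$, and put $r_1=1$. Given $r_j$, Observation~\ref{obs:exp}(1) provides $\eta_j<r_j$ with
\[
N(E\cap B_{r_j}(x),\eta_j)\geq1+1/\varphi_s(\eta_j).
\]
So $E\cap B_{r_j}(x)$ contains a finite $\eta_j$-separated set with at least $1+1/\varphi_s(\eta_j)$ points. At most one of them lies in $B_{\eta_j/2}(x)$. Remove it, call the remaining set $S_j$, and put $r_{j+1}=\eta_j/4$.

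The set $F=\{x\}\cup\bigcup_jS_j$ is a compact subset of $E$. Each $S_j$ is at distance at least $\eta_j/4$ from $x$ and from all later sets $S_i$. Since the $\eta_j$ decrease, each point of $S_j$ is $\eta_j/4$-isolated in $F$. Thus $I(F,\eta_j/4)\varphi_s(\eta_j)\geq1$ for all $j$, and Observation~\ref{obs:exp} gives $\uex^\varphi(I(F,\cdot))\geq s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $0<s<t<\dimh^\varphi(E)$, and call a set \emph{null} if its $H^{\varphi_t}$-measure is 0. Since $E$ is separable and not null, there is an $x\in E$ such that no set $E\cap B_r(x)$ is null. Since $\{x\}$ is null, there are integers $k_1,k_2,\ldots$ with $k_{j+1}\geq k_j+2$ such that none of the sets
\[
Y_j=\{y\in E\mid2^{-k_j-1}\leq\rho(x,y)<2^{-k_j}\}
\]
is null. Note that $Y_j$ is at distance at least $2^{-k_j-2}$ from $x$ and from every later $Y_i$.

Choose $\varepsilon_j\in(0,2^{-k_j-2})$ so that every countable cover of $Y_j$ by sets of diameter at most $\varepsilon_j$ has $\varphi_t$-sum greater than $\varepsilon_j$. By Observation~\ref{obs:gauge}(2), there are $m_1<m_2<\cdots$ with
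\[
2\delta_s(m_j)\leq\varepsilon_j\quad\text{and}\quad\sum_{m\geq m_j}\varphi_t(2\delta_s(m))<\varepsilon_j.
\]
For $m_j\leq m<m_{j+1}$ we may therefore choose, one after another, points
\[
x_m\in Y_j\setminus\bigcup_{m_j\leq n<m}B_{\delta_s(n)}(x_n),
\]
because the balls on the right cannot cover $Y_j$.

These points converge to $x$, so $F=\{x\}\cup\{x_m\mid m\geq m_1\}$ belongs to $\cK(E)$. For $m_1\leq n<m$, both $\rho(x_n,x_m)$ and $\rho(x_n,x)$ are at least $\delta_s(n)$. As $\delta_s$ is nonincreasing, each $x_n$ is $\delta_s(n)$-isolated in $F$. For $\delta\leq1$, it follows that $x_n$ is $\delta$-isolated whenever $m_1\leq n\leq1/\varphi_s(\delta)$. Hence $I(F,\delta)\geq1/\varphi_s(\delta)-m_1$, and $\lex^\varphi(I(F,\cdot))\geq s$.
\end{proof}

\section{Proofs from Section~\ref{sec:hyper}}

For a sequence $x=(x_0,x_1,\ldots)$, we write $x|n$ for its prefix of length $n$. For a string $w$, we write $[w]$ for the cylinder of sequences that extend $w$. A string counts as an extension of itself.

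\begin{construction}\label{cons:line}
Let $n_j=j!$, $W_1=\{0,1\}$, and $T_0=\emptyset$. At stage $j\geq1$ we are given $W_j\subseteq\{0,1\}^{n_j}$, and we choose a set $T_j$ of prefixes of members of $W_j$. A string $w\in W_j$ is \emph{active} if it extends a member of $T_{j-1}\cup T_j$. The set $W_{j+1}$ consists of all extensions of length $n_{j+1}$ of the active strings, together with $w0^{n_{j+1}-n_j}$ for each inactive $w\in W_j$. A \emph{node} is a prefix of a member of some $W_j$.

To choose the sets $T_j$, we group the stages into consecutive \emph{epochs} $e=1,2,\ldots$, where epoch $e$ consists of $2^e+1$ consecutive \emph{rounds}. Suppose that a round of epoch $e$ starts at stage $p$; note that $n_p\geq p\geq e$. A \emph{selection} is a subset of $W_p$ that contains exactly one extension of each node of length $e$. The round runs through all selections $T$, devoting to each of them two consecutive stages $i,i+1$ with $T_i=T_{i+1}=T$.

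Let $Y$ be the compact set of binary sequences all of whose prefixes are nodes. Given $c\in(0,1]$, put
\[
\lambda=2^{-1/c},\qquad\pi(x)=(1-\lambda)\sum_{k\geq0}x_k\lambda^k,\qquad Z=\pi(Y).
\]
\end{construction}

Informally, the branching visits every part of $Z$ at all times. But it also spends long periods confined to places where a given compact subset has already used up its points.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
1. Let $Z$ be as in Construction~\ref{cons:line}. For strings $w$ of length $n$, the set $\pi([w])$ has diameter $\lambda^n$. The points $\pi(w0^\omega)$ are $\lambda^n$-separated, because $\lambda\leq1/2$. In particular, $\Dimm(Z)\leq c$. Note also that $w0^\omega\in Y$ for every node $w$.

Let $u$ be a node. For all large $j$, some member of $T_j$ extends $u$. Take an extension $v\in W_j$ of that member. Then $v$ is active at stage $j$, and all of its extensions in $W_{j+1}$ are active at stage $j+1$. So for $n_{j+1}\leq n\leq n_{j+2}$, at least $2^{n-n_j}\geq2^{n-n/(j+1)}$ nodes of length $n$ extend $u$. Hence $\dimm(\pi(Y\cap[u]))\geq c$. Every nonempty relatively open subset of $Z$ contains a set of this form, so the claim about Minkowski dimensions follows.

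By Theorem~\ref{thm:haus}(2), it remains to prove $\dimi(Z)=0$. Fix $F\in\cK(Z)$, and call a node $w$ \emph{sparse} if $|F\cap\pi([w])|\leq1$. Nodes that extend a sparse node are sparse. Fix an epoch $e$. For $j\geq e$, let $V_j$ be the set of nodes of length $e$ that have a sparse extension in $W_j$. These sets increase with $j$ and have at most $2^e$ elements. So some round of epoch $e$, consisting of the stages $p\leq j<q$, has $V_p=V_q$.

In this round, take a selection $T$ whose member extending $v$ is sparse for every $v\in V_p$. Let $i$ and $i+1$ be the stages devoted to $T$, so that $i+2\leq q$, and put $\delta=2\lambda^{n_{i+2}}$. Let $y=\pi(x)$, with $x\in Y$, be a $\delta$-isolated point of $F$. Then $x|n_{i+2}$ is sparse, so $x|e\in V_q=V_p$. There are two cases.
\begin{itemize}
\item The sequence $x$ extends a member of $T$. That member extends $x|e\in V_p$, so it is sparse. At most $|T|\leq2^e$ points $y$ arise in this way.
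\item The sequence $x$ extends no member of $T$. Since $T_i\cup T_{i+1}=T$, the string $x|n_{i+1}$ is inactive at stage $i+1$. So it determines the sparse node $x|n_{i+2}$, which determines $y$. At most $2^{n_{i+1}}$ points $y$ arise in this way.
\end{itemize}
Thus $I(F,2\lambda^{n_{i+2}})\leq2^{n_{i+1}+1}$. Every epoch provides such an $i$, and $n_{i+1}/n_{i+2}\to0$. Therefore $\lex^\theta(I(F,\cdot))=0$.

2. We take three compact sets, each of which is a singleton if its parameter is 0. Let $E_1$ be the self-similar set $\pi(\{0,1\}^\omega)$ formed with $\lambda=2^{-1/a}$. It has Hausdorff and Minkowski dimension $a$~\cite{Falc14}. Let
\[
E_2=\{0\}\cup\{n^{1-1/b}\mid n\geq1\}\ \text{ if }0<b<1,\qquad
E_2=\{0\}\cup\{1/\log n\mid n\geq2\}\ \text{ if }b=1.
\]
The $n$th gap has order $n^{-1/b}$ in the first case and $1/(n\log^2n)$ in the second. So both $I(E_2,\delta)$ and $N(E_2,\delta)$ are $\delta^{-b+o(1)}$. Let $E_3$ be the set $Z$ of part 1, which has Hausdorff dimension 0 by Corollary~\ref{cor:all}.

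Translate these sets into disjoint closed intervals, and let $E$ be their union. Then $\dimh(E)=a$ and $\dimm(E)=\Dimm(E)=c$. For each $F\in\cK(E)$,
\[
I(F,\delta)\leq N(E_1\cup E_2,\delta/2)+I(F\cap E_3,\delta).
\]
Since $\dimi(E_3)=0$, this gives $\dimi(E)\leq b$. The choice $F=E_2$ gives equality. Now apply Theorem~\ref{thm:haus}(2).
\end{proof}

\begin{construction}\label{cons:wild}
Given $d>0$, put $M_k=2^{\lceil2^{dk}\rceil}$. Let $X=\prod_{k\geq0}\{0,\ldots,M_k\}$, with the ultrametric $\rho(x,y)=2^{-\min\{k\,\mid\,x_k\neq y_k\}}$. Choose integers $0=n_0<n_1<\cdots$ with $n_{j+1}\geq\prod_{k<n_j}(M_k+1)$, and call $[n_j,n_{j+1})$ the $j$th \emph{block}.

For $1\leq i\leq M_k$, let $u_{k,i}$ be the sequence with $i$ in coordinate $k$ and 0 elsewhere. A \emph{twin pair} is a set $\{u_{k,i},u_{k,i'}\}$ with $i\neq i'$ and $k$ in an even block. Assign to each odd block a twin pair whose $k$ lies in an earlier block, in such a way that every twin pair is assigned to infinitely many blocks.

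For $l$ in an even block, let $S_l=\{0^\omega\}$. For $l$ in an odd block, let $S_l$ be the pair assigned to that block. Put
\[
E=\{0^\omega\}\cup\{y+u_{l,i}\mid l\in\N,\ y\in S_l,\ 1\leq i\leq M_l\}.
\]
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Let $E$ be as in Construction~\ref{cons:wild}. It is closed under replacing a tail by zeros, and each of its points has at most two nonzero coordinates. So it is closed in $X$, hence compact. Since $\log N(X,2^{-k})=O(2^{dk})$, we have $\Dloc^\jt(E)\leq d$. By Theorem~\ref{thm:haus}(3), it suffices to prove that $\dimh^\jt(\cK(E))\geq d$ and $\dimi(E)=0$.

For $z\in\prod_k\{1,\ldots,M_k\}$, let
\[
L_z=\{x\in E\mid x_k\neq z_k\text{ for all }k\}.
\]
This compact set contains $0^\omega$ and at least one member of each twin pair, so it meets every $S_l$. The $l$th coordinates of its points therefore form exactly the set $\{0,\ldots,M_l\}\setminus\{z_l\}$. Consequently, $\rhoH(L_z,L_{z'})<2^{-l}$ implies $z_l=z'_l$.

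Choose the coordinates of $z$ uniformly and independently. If $\mathcal U\subseteq\cK(E)$ has diameter $r\in[2^{-l-1},2^{-l})$, then the event $L_z\in\mathcal U$ has outer probability at most $1/M_l\leq2^{-(2r)^{-d}}$. If $r=0$, the event is null. For $s<d$ and small $r$, these bounds are at most $\jt_s(r)$. Summing over a cover gives $H^{\jt_s}(\cK(E))\geq1$, so $\dimh^\jt(\cK(E))\geq d$.

Now fix $F\in\cK(E)$. For $k$ in an even block, call $u_{k,i}$ \emph{sparse} if $|F\cap B_{2^{-k}}(u_{k,i})|\leq1$. Put $\eta_j=2^{1-n_{j+1}}$. Then $I(F,\eta_j)$ is the number of cylinders of length $n_{j+1}$ that contain exactly one point of $F$. At most $n_{j+1}$ cylinders of this length are zero throughout block $j$. Every other cylinder of this length that meets $E$ is the cylinder of a point $y+u_{l,i}$ with $l$ in block $j$ and $y\in S_l$. We call these cylinders \emph{new}.

Suppose first that both members of some twin pair are sparse. For each of the infinitely many blocks $j$ to which this pair is assigned, the new cylinders together contain at most two points of $F$. So $I(F,\eta_j)\leq n_{j+1}+2$.

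Suppose instead that no twin pair has two sparse members, and let $j$ be even. For $l$ in block $j$, the new cylinder of $u_{l,i}$ has the same intersection with $E$ as $B_{2^{-l}}(u_{l,i})$, because a second nonzero coordinate can occur only in a later block. So this cylinder is counted only if $u_{l,i}$ is sparse, which happens for at most one $i$ for each $l$. Thus $I(F,\eta_j)\leq2n_{j+1}$.

In either case, $I(F,\delta)=O(\log(1/\delta))$ along a sequence $\delta\to0^+$. Hence $\dimi(E)=0$.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:irregular}]
Weak doubling is clear. Near 0 we have $\varphi_1(\delta)=\delta$, so $\dimh^\varphi([0,1])=1$.

For $L\in\cK([0,1])$, let $g_k(L)$ be the number of components of $[0,1]\setminus L$ of length at least $2^{-k}$. The lengths of all the components sum to at most 1, so $\sum_kg_k(L)2^{-k}\leq2$. Hence $g_k(L)\leq2^k/k$ for infinitely many $k$.

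Group the sets $L$ with $g_k(L)\leq2^k/k$ according to which closed dyadic intervals of length $2^{-k}$ they miss. Each group has diameter at most $2^{-k}$. The missed intervals form at most $g_k(L)$ maximal runs, since distinct runs lie in distinct components. A group is determined by the endpoints of these runs, so the number of groups is at most
\[
\sum_{i\leq2^{k+1}/k}\binom{2^k+1}{i}=2^{O(2^k(\log k)/k)}.
\]
For each $s>0$ and all large $k$, we have $\jp_s(2^{-k})=2^{-2^k(\log k)^{s-1}}$. The $\jp_s$-sum of the groups at level $k$ is therefore at most $2^{-k}$ for large $k$. Every $L$ lies in a group at infinitely many levels, so $H^{\jp_s}(\cK([0,1]))=0$.
\end{proof}

\end{document}
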